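\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{Sum-product patterns in the shifted primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Richter and Ter\"av\"ainen proved that, for pairwise non-proportional linear forms $L_1,\ldots,L_k$ with positive integer coefficients, the shifted primes $\mathbb{P}-1$ contain $\{x,xy,L_1(x,y),\ldots,L_k(x,y)\}$ for arbitrarily large $x\neq y$. We give a short proof of this theorem. It uses the Gowers uniformity of the primes only on initial intervals, rather than on short ones, and its other ingredients are classical.
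\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\mathbb{P}$ for the primes and $\mathbb{P}-1$ for the set of integers $n$ such that $n+1$ is prime. Richter and Ter\"av\"ainen~\cite{RT} recently showed that the pattern $\{x,x+y,xy\}$ occurs in $\mathbb{P}-1$ with $x$ and $y$ as large as desired. We give a simpler proof of their main theorem~\cite[Theorem~1.3]{RT}, which reads as follows.

\begin{theorem}[Main result]\label{thm:main}
For $1\leq j\leq k$ let $L_j(x,y)=a_jx+b_jy$, where $a_j,b_j\in\N$ and $a_ib_j\neq a_jb_i$ for all $i\neq j$. Then for every $B$ there are distinct integers $x,y>B$ with
\[
\{x,\,xy,\,L_1(x,y),\ldots,L_k(x,y)\}\subset\mathbb{P}-1.
\]
\end{theorem}

The forms $L_j(x,y)=x+jy$ give the pattern $\{x,x+y,\ldots,x+ky,xy\}$, so the Green--Tao theorem~\cite{GT} is included.

\subsection{Main asymptotic result}

The forms $L_j$ are fixed from now on, and implied constants may depend on them. Let $X$ be a large real number, write $[X]=[1,X]\cap\N$, and put
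\begin{gather*}
\ell=\log X,\qquad t=(\log\ell)^2,\qquad D=\prod_{p\leq t}p,\qquad w=\tau(D)=2^{\pi(t)},\\
R=\exp\bigl((\log \ell)^3\bigr),\qquad Q=\exp(\ell^{1/10}),\qquad M=\lfloor X/R^{11}\rfloor,\qquad N=\lfloor X/R\rfloor .
\end{gather*}
By Chebyshev's estimates, for each fixed $A\geq1$ and all large $X$,
\begin{equation}\label{eq:sizes}
\ell^A\leq w\leq D,\qquad D^A\leq R,\qquad R^A\leq\exp(\ell^{1/A}).
\end{equation}
We use these inequalities freely. Following~\cite{RT}, we look for $x$ and $y$ of the shape
\begin{equation}\label{eq:xy}
x=Ddm,\qquad y=\frac{D^2}{d}n,\qquad\text{where}\quad d\mid D,\quad m\in[M],\quad n\in[N],
\end{equation}
so that $xy=D^3mn$ does not depend on $d$. Set
\[
\psi_{j,d}(m,n)=L_j(x,y)+1=a_jDdm+b_j\frac{D^2}{d}n+1 .
\]
In these ranges $x+1$ and all the $\psi_{j,d}(m,n)$ lie in $[X]$, and $xy+1\leq X^2$. For $f\colon[X]\to\mathbb{R}$ define
\begin{align*}
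F_d[f](m,n)&=\prod_{j=1}^kf\bigl(\psi_{j,d}(m,n)\bigr),\\
S(f)&=\frac1{\tau(D)}\sum_{d\mid D}\sum_{m\leq M}\sum_{n\leq N}\Lambda(Ddm+1)\,\Lambda(D^3mn+1)\,F_d[f](m,n),
\end{align*}
where $\Lambda$ is the von Mangoldt function.

\begin{definition}[Regular scale]
We call $X$ \emph{regular} if no Dirichlet $L$-function of a primitive character of conductor at most $Q$ has a real zero $\beta>1-(\log X)^{-1/2}$.
\end{definition}

\begin{theorem}[Main asymptotic result]\label{thm:count}
If $X$ is regular and sufficiently large, then $S(\Lambda)\gg MN$.
\end{theorem}

\subsection{On the choice of $X$}

The Landau--Page theorem~\cite[Corollary~11.10]{MV} provides a small absolute constant $c_0>0$ with the following property. There is at most one pair $(\chi,\beta)$ in which $\chi$ is a primitive character of conductor at most $Q$ and $\beta\geq1-c_0/\log Q$ is a real zero of $L(\cdot,\chi)$. If the pair exists, we call it the \emph{Siegel pair of level $Q$}.

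\begin{lemma}\label{le:regular}
There are arbitrarily large regular $X$.
\end{lemma}

\begin{proof}
Suppose that a large $X_0$ fails to be regular because of a zero $\beta<1$ of $L(\cdot,\chi)$. Define $X>X_0$ by $\beta=1-(\log X)^{-1/2}$, and let $Q$ correspond to $X$. The conductor of $\chi$ is at most $Q$, and $(\log X)^{-1/2}\leq c_0/\log Q$. Thus $(\chi,\beta)$ is the Siegel pair of level $Q$. By uniqueness, no primitive character of conductor at most $Q$ has a real zero larger than $\beta$. Hence $X$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:count}]
Take a large regular $X$. Each summand of $S(\Lambda)$ is $O(\ell^{k+2})$, so for some $d$ the summand is non-zero for $\gg MN\ell^{-k-2}=X^{2-o(1)}$ pairs $(m,n)$. Define $x,y$ by~\eqref{eq:xy}. Only $O(X^{3/2})$ pairs have $x=y$, or $\min\{x,y\}\leq X^{1/2}$, or a proper prime power among $x+1$ and the $L_j(x,y)+1$. There are $O(X)$ proper prime powers up to $X^2$, so by the divisor bound $xy+1$ is one of them for at most $X^{1+o(1)}$ pairs. Each of the remaining $X^{2-o(1)}$ pairs gives the required pattern, with distinct $x,y\in(X^{1/2},X]$.
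\end{proof}

\begin{remark}
The recent theorem of OpenAI~\cite{OAI} that Siegel zeros do not exist (see also~\cite{Kerr}) implies that every large $X$ is regular. With it, the count of $X^{2-o(1)}$ patterns holds at all large scales. Our proof of Theorem~\ref{thm:main} does not use this.
\end{remark}

\subsection{Relation to earlier work}

We take two ideas from~\cite{RT}. One is to average over the divisors $d$, so that the Cauchy--Schwarz inequality can remove $\Lambda(xy+1)$ from the error term. The other is to handle this factor in the main term by an estimate of Bombieri--Vinogradov type.

The second idea requires $x$ to be smaller than $y$. In~\cite{RT} the ranges satisfy $M\approx N^{3/4}$, and this calls for quantitative Gowers uniformity of the primes in short intervals, which is proved in a separate paper~\cite{Ter}. Here $N/M$ is so small that Leng's earlier theorem~\cite{Leng} for the interval $[X]$ suffices. Section~\ref{sec:outline} explains how we still leave enough room for the Bombieri--Vinogradov theorem. Leng's theorem is our only non-classical input. It rests on the inverse theorem of Leng, Sah and Sawhney~\cite{LSS}, as does its strengthening in~\cite{Ter}.

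We also never replace $\Lambda(x+1)$ or $\Lambda(xy+1)$ by a model, and we work at a regular scale. As a result, the type~I approximations, the Siegel-corrected Bombieri--Vinogradov theorem and the Weil bounds of~\cite{RT} are not needed. Theorem~\ref{thm:count} takes the place of the auxiliary estimate~\cite[Theorem~1.6]{RT}, which concerns different ranges and is not reproved here.

Avoiding Siegel zeros by a choice of scale is a known device, used for instance by Maier~\cite{Maier}. Our comparison of two Cram\'er models is a one-variable relative of a calculation of Tao and Ter\"av\"ainen~\cite[Proposition~1.2]{TT}. Models of different levels are also compared in~\cite{Ter}.

\section{Outline of the proof}\label{sec:outline}

From now on $X$ is regular and sufficiently large. The \emph{Cram\'er model of level $z$} is
\[
\Lambda_z(n)=\prod_{p\leq z}\frac{p}{p-1}1_{p\nmid n}.
\]
We use it for $z=w$ and $z=Q$. On $[X]$, each of $\Lambda$, $\Lambda_w$ and $\Lambda_Q$ takes values in $[0,\ell]$. Theorem~\ref{thm:count} is an immediate consequence of the two propositions below.

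\subsection{Step 1: Cram\'er model approximation using Gowers norm estimates}

\begin{proposition}[First main estimate]\label{prop:one}
We have $|S(\Lambda)-S(\Lambda_w)|\ll MNw^{-1/3}$.
\end{proposition}

This is proved in Section~\ref{sec:one}. After the Cauchy--Schwarz inequality, only linear forms on $[M]\times[N]$ remain. This box has density about $R^{-12}$ in $[X]^2$, while the Gowers norms of $\Lambda-\Lambda_Q$ on $[X]$ are smaller than any fixed power of $1/R$. We may therefore replace $\Lambda$ by $\Lambda_Q$.

The level $Q$ is far larger than $N/M$, and so is too large for Step~2. We cannot simply use a lower level in the Gowers norm bound, since the saving would then no longer pay for the density of the box. Instead we pass from $\Lambda_Q$ to $\Lambda_w$ separately for each $m$. This is a sieve problem in the single variable $n$, in which the shape of the box plays no part.

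\subsection{Step 2: Sieving the main term using the Bombieri--Vinogradov theorem}

\begin{proposition}[Second main estimate]\label{prop:two}
We have $S(\Lambda_w)\gg MN$.
\end{proposition}

This is proved in Section~\ref{sec:two}, by sifting the sequence $n\mapsto\Lambda(D^3mn+1)$ with the primes up to $w$. Since $w=R^{o(1)}$, the sieve only involves moduli $D^3mr$ with $r\leq R$. These lie below $(D^3MN)^{1/2}$, as the Bombieri--Vinogradov theorem requires.

\section{Preparatory results}

This section records the known results that we need, in the form in which they will be applied.

\subsection{Gowers norm bounds}

Let $s\geq2$. For $f\colon[X]\to\mathbb{R}$, define $\|f\|_{U^s[X]}^{2^s}$ to be the average of $\prod_{\omega\in\{0,1\}^s}f(n+\omega\cdot\mathbf h)$ over those $(n,\mathbf h)\in\Z\times\Z^s$ for which all $2^s$ arguments lie in $[X]$. The norm $U^s(\Z/p\Z)$ is defined by the same average over all of $(\Z/p\Z)^{s+1}$.

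\begin{theorem}[{Leng~\cite[Theorem~6]{Leng}; see also~\cite[Proposition~4.6]{MTW}}]\label{thm:leng}
Put $\widetilde\Lambda_Q(n)=\Lambda_Q(n)(1-\chi(n)n^{\beta-1})$ if there is a Siegel pair $(\chi,\beta)$ of level $Q$, and $\widetilde\Lambda_Q=\Lambda_Q$ otherwise. For every $s\geq2$ there is $c_s>0$ such that
\[
\|\Lambda-\widetilde\Lambda_Q\|_{U^s[X]}\ll_s\exp\bigl(-(\log X)^{c_s}\bigr).
\]
\end{theorem}

At a regular scale the Siegel correction is negligible. Indeed, if it is present, then bounding all but one factor by $\ell$ gives
\[
\|\Lambda_Q-\widetilde\Lambda_Q\|_{U^s[X]}^{2^s}\ll_s\frac{\ell^{2^s}}{X}\sum_{n\leq X}n^{\beta-1}\ll\ell^{2^s}X^{\beta-1}\leq\ell^{2^s}e^{-\sqrt{\ell}}.
\]
Hence, by~\eqref{eq:sizes},
\begin{equation}\label{eq:gowers}
\|\Lambda-\Lambda_Q\|_{U^s[X]}\ll_sR^{-14}.
\end{equation}

\begin{lemma}[Generalised von Neumann theorem]\label{le:gvn}
For $1\leq i\leq h$ let $u_i,v_i\in\N$ satisfy $u_iM+v_iN+1\leq X$, and suppose that $0<|u_iv_j-u_jv_i|\leq X$ for $i\neq j$. Then for all $f_0,\ldots,f_h\colon[X]\to[-1,1]$,
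\[
\Bigl|\sum_{m\leq M}\sum_{n\leq N}f_0(m)\prod_{i=1}^hf_i(u_im+v_in+1)\Bigr|\ll X^2\min_{1\leq i\leq h}\|f_i\|_{U^{h+1}[X]}.
\]
\end{lemma}

\begin{proof}
This is standard; compare~\cite[Theorem~2.3]{GW}. Choose a prime $p\in(2X,4X]$ and extend each $f_i$ by zero to $\Z/p\Z$. After inserting the factors $1_{[M]}(m)$ and $1_{[N]}(n)$, we may sum over $(\Z/p\Z)^2$. The $h+2$ linear forms $m$, $n$ and $u_im+v_in$ are pairwise independent modulo $p$.

Fix $i\geq 1$. In the kernel of each of the other $h+1$ forms, choose a vector at which $u_im+v_in$ equals $1$. Translate $(m,n)$ by a linear combination of these vectors, and average over its $h+1$ coefficients. Every factor except $f_i$ is independent of one coefficient, so $h+1$ applications of the Cauchy--Schwarz inequality bound the sum by $p^2\|f_i\|_{U^{h+1}(\Z/p\Z)}$. As $p>2X$, there is no wraparound, and this norm is at most $\|f_i\|_{U^{h+1}[X]}$.
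\end{proof}

\subsection{The fundamental lemma of sieve theory}

\begin{lemma}[{\cite[Fundamental Lemma~6.3]{IK}}]\label{le:sieve}
Let $\kappa\geq1$, $z\geq2$, $T\geq0$ and $\nu\colon[N]\to[0,\infty)$. For each prime $p\leq z$ let $\Omega_p\subseteq\Z/p\Z$ and $0\leq g(p)\leq\min\{1/2,\kappa/(p-1)\}$. For $r$ dividing $P(z)=\prod_{p\leq z}p$, define $\rho(r)$ by
\[
\sum_{\substack{n\leq N\\ n\bmod p\,\in\,\Omega_p\ \forall p\mid r}}\nu(n)=T\prod_{p\mid r}g(p)+\rho(r).
\]
If $\theta$ is sufficiently large in terms of $\kappa$, then
\[
\sum_{\substack{n\leq N\\ n\bmod p\,\notin\,\Omega_p\ \forall p\leq z}}\nu(n)=\bigl(1+O_\kappa(e^{-\theta})\bigr)\,T\prod_{p\leq z}\bigl(1-g(p)\bigr)+O\Bigl(\sum_{\substack{r\mid P(z)\\ r\leq z^\theta}}|\rho(r)|\Bigr).
\]
\end{lemma}

Our sets $\Omega_p$ will consist of roots of the forms $\psi_{j,d}$. Both linear coefficients of $\psi_{j,d}$ are multiples of $D$, the coefficient of $n$ divides $b_jD^2$, and $t>b_j$. Therefore, for every $m$,
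\begin{equation}\label{eq:roots}
n\mapsto\psi_{j,d}(m,n)\ \text{ has no root modulo $p$ if $p\leq t$, and exactly one if $p>t$.}
\end{equation}

\subsection{The Bombieri--Vinogradov theorem at a regular scale}

Put
\[
E(Y,q)=\max_{0\leq Y'\leq Y}\ \max_{a\bmod q}\ \Bigl|\sum_{\substack{n\leq Y'\\ n\equiv a\bmod q}}\Lambda(n)-1_{(a,q)=1}\frac{Y'}{\varphi(q)}\Bigr|.
\]
When $X$ is regular, the textbook proof of the Bombieri--Vinogradov theorem saves more than a power of the logarithm.

\begin{lemma}\label{le:BV}
If $X^{1/2}\leq Y\leq X^2$, then $\sum_{q\leq Y^{1/2}/R^3}E(Y,q)\ll Y\ell^5R^{-3}$.
\end{lemma}

\begin{proof}
We follow~\cite[Chapter~28]{Dav}. Let $V=R^3$ and $U=Y^{1/2}/V$. For primitive $\chi$ put
\[
E_\chi=\max_{0\leq Y'\leq Y}\Bigl|\sum_{n\leq Y'}\Lambda(n)\chi(n)-1_{\chi=1}Y'\Bigr|.
\]
Powers of primes dividing $q$ contribute $O(\ell^2)$ to any of these sums, and $\sum_{q\leq U,\,r\mid q}1/\varphi(q)\ll\ell/\varphi(r)$. Expanding in characters and passing to primitive ones, we get
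\[
\sum_{q\leq U}E(Y,q)\ll U\ell^2+\ell\sum_{r\leq U}\frac1{\varphi(r)}\sideset{}{^*}\sum_{\chi\bmod r}E_\chi .
\]
For $r\leq V$, the prime number theorem for characters~\cite[Theorem~11.16]{MV} gives $E_\chi\ll Y^\beta+Ye^{-c\sqrt{\log Y}}$ with $c>0$ absolute. The first term occurs only if $L(\cdot,\chi)$ has an exceptional real zero $\beta$. Since $V\leq Q$, regularity then gives $Y^\beta\leq Ye^{-\sqrt\ell/2}$. Thus $E_\chi\ll Y/V^2$, and the terms $r\leq V$ contribute $O(Y/V)$ to the sum over $r$.

For the other terms we use Vaughan's mean value theorem~\cite[Chapter~28]{Dav}, which for $Z\geq1$ gives
\[
\sum_{Z<r\leq2Z}\frac1{\varphi(r)}\sideset{}{^*}\sum_{\chi\bmod r}E_\chi\ll\Bigl(\frac YZ+Y^{5/6}+Y^{1/2}Z\Bigr)(\log YZ)^4 .
\]
The sum of this over $Z=2^iV\leq U$, $i\geq 0$, is $O(Y\ell^4/V)$, and the lemma follows.
\end{proof}

\section{Proof of first main estimate}\label{sec:one}

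\begin{proof}[Proof of Proposition~\ref{prop:one}]
Write $H_d=F_d[\Lambda]-F_d[\Lambda_w]$. The factor $\Lambda(D^3mn+1)$ is at most $2\ell$ and does not depend on $d$. The Cauchy--Schwarz inequality in $(m,n)$ therefore gives
\begin{equation}\label{eq:CS}
|S(\Lambda)-S(\Lambda_w)|^2\leq\frac{4\ell^2MN}{\tau(D)^2}\sum_{d,d'\mid D}\Sigma(d,d'),
\end{equation}
where
\[
\Sigma(d,d')=\sum_{m\leq M}\Lambda(Ddm+1)\Lambda(Dd'm+1)\sum_{n\leq N}H_d(m,n)H_{d'}(m,n).
\]
The linear parts of $\psi_{i,d}$ and $\psi_{j,d'}$ have determinant
\begin{equation}\label{eq:det}
\frac{D^3}{dd'}\bigl(a_ib_jd^2-a_jb_id'^2\bigr).
\end{equation}
Call $(d,d')$ \emph{degenerate} if this vanishes for some $i,j$, possibly equal. For each $d$ there are at most $k^2$ such $d'$, so the proportion of degenerate pairs is at most $k^2/w$. For these we use the trivial bound $|\Sigma(d,d')|\leq MN\ell^{2k+2}$. We claim that every other pair satisfies
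\begin{equation}\label{eq:claim}
|\Sigma(d,d')|\ll MN\ell^{2k+3}/w.
\end{equation}
Given the claim, \eqref{eq:CS} is $\ll(MN)^2\ell^{2k+5}/w$, and the proposition follows from~\eqref{eq:sizes}.

Fix a non-degenerate pair. List the forms $\psi_{1,d},\ldots,\psi_{k,d},\psi_{1,d'},\ldots,\psi_{k,d'}$ as $u_im+v_in+1$ for $1\leq i\leq2k$. By~\eqref{eq:det} and the hypothesis on the $L_j$,
\begin{equation}\label{eq:indep}
0<|u_iv_j-u_jv_i|\ll D^4\qquad\text{for all }i\neq j.
\end{equation}

\smallskip
\noindent\textit{From $\Lambda$ to $\Lambda_Q$.}
Multiply out $H_dH_{d'}$ into four products, and in these change each $\Lambda$ to $\Lambda_Q$, one factor at a time. We apply Lemma~\ref{le:gvn} with $h=2k$, with $f_0(m)=\ell^{-2}\Lambda(Ddm+1)\Lambda(Dd'm+1)1_{m\leq M}$, and with the other functions divided by $\ell$. By~\eqref{eq:gowers}, each change alters $\Sigma(d,d')$ by
\[
\ll X^2\ell^{2k+1}\|\Lambda-\Lambda_Q\|_{U^{2k+1}[X]}\ll X^2R^{-13}\ll MN/R.
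\]
Consequently,
\begin{equation}\label{eq:four}
|\Sigma(d,d')|\ll\frac{MN}{R}+\ell^2\sum_{m\leq M}\bigl|C_m(Q,Q)-C_m(Q,w)-C_m(w,Q)+C_m(w,w)\bigr|,
\end{equation}
where
\[
C_m(z,z')=\sum_{n\leq N}F_d[\Lambda_z](m,n)\,F_{d'}[\Lambda_{z'}](m,n).
\]

\smallskip
\noindent\textit{From $\Lambda_Q$ to $\Lambda_w$.}
We show that the four terms in~\eqref{eq:four} are nearly equal. By~\eqref{eq:indep}, the polynomial
\[
\Delta(m)=\prod_{1\leq i<j\leq2k}\bigl(v_j(u_im+1)-v_i(u_jm+1)\bigr)
\]
is not identically zero. Its $O(1)$ roots contribute $O(N\ell^{2k+2})$ to~\eqref{eq:four}, which is acceptable. Fix any other $m\leq M$. Then $\Delta(m)$ is a non-zero integer of size $X^{O(1)}$, so it has $O(\ell)$ prime factors.

Let $z,z'\in\{w,Q\}$, and put $z_i=z$ for $i\leq k$ and $z_i=z'$ for $i>k$. For $p\leq Q$ define
\[
I_p=\{i: z_i\geq p\},\qquad\Omega_p=\{n\in\Z/p\Z: u_im+v_in+1=0\text{ for some }i\in I_p\}.
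\]
Then $C_m(z,z')$ is the number of $n\leq N$ avoiding every $\Omega_p$, multiplied by $\prod_{p\leq Q}(1-1/p)^{-|I_p|}\leq\ell^{2k}$. By~\eqref{eq:roots}, $\Omega_p$ is empty for $p\leq t$, and $|\Omega_p|\leq|I_p|\leq2k$ for all $p$. Apply Lemma~\ref{le:sieve} to the primes $p\leq Q$, with $\nu=1$, $T=N$, $g(p)=|\Omega_p|/p$, $\kappa=2k$ and $\theta=\sqrt\ell$. Here $|\rho(r)|\leq r$ by the Chinese remainder theorem, and $Q^\theta=X^{o(1)}$. We obtain
\[
C_m(z,z')=N\prod_{p\leq Q}\sigma_p+O(N/w),\qquad\text{where}\quad\sigma_p=\Bigl(1-\frac{|\Omega_p|}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-|I_p|}.
\]

If $p>w$ and $p\nmid\Delta(m)$, then the roots of the $2k$ forms modulo $p$ are distinct. In this case $|\Omega_p|=|I_p|$ and $\sigma_p=1+O(p^{-2})$. For the $O(\ell)$ primes $p>w$ dividing $\Delta(m)$ we have $\sigma_p=1+O(1/w)$. Hence $\prod_{w<p\leq Q}\sigma_p=1+O(\ell/w)$, and
\[
C_m(z,z')=N\prod_{p\leq w}\sigma_p+O\bigl(N\ell^{2k+1}/w\bigr).
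\]
For $p\leq w$ we have $I_p=\{1,\ldots,2k\}$, so this main term does not depend on $z$ or $z'$. The four main terms in~\eqref{eq:four} cancel, and~\eqref{eq:claim} follows.
\end{proof}

\section{Proof of second main estimate}\label{sec:two}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Fix $d\mid D$ and put $Y=D^3MN+1$. For a given $m\leq M$, let $q=D^3m$ and $\nu(n)=\Lambda(qn+1)$. For $p\leq w$ let $\Omega_p$ be the set of roots of $n\mapsto\prod_{j=1}^k\psi_{j,d}(m,n)$ modulo $p$.

Let $r$ be squarefree. The condition $n\equiv a\pmod r$ is equivalent to $qn+1\equiv qa+1\pmod{qr}$, so
\[
\Bigl|\sum_{\substack{n\leq N\\ n\equiv a\bmod r}}\nu(n)-1_{(qa+1,r)=1}\frac{qN+1}{\varphi(qr)}\Bigr|\leq E(Y,qr).
\]
Moreover $\varphi(qr)=\varphi(q)\prod_{p\mid r}(p-1_{p\nmid q})$. For $r\mid P(w)$, we sum over the classes $a$ that lie in $\Omega_p$ for every $p\mid r$. This shows that in Lemma~\ref{le:sieve} we may take
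\[
T=\frac{qN+1}{\varphi(q)}\geq N,\qquad g(p)=\frac{\#\{a\in\Omega_p: p\nmid qa+1\}}{p-1_{p\nmid q}},\qquad|\rho(r)|\leq rE(Y,qr).
\]
By~\eqref{eq:roots}, $g(p)=0$ for $p\leq t$ and $g(p)\leq k/(p-1)$ for $p>t$. Since $(1-1/p)^{-k}\geq1+k/(p-1)$, it follows that
\[
\prod_{p\leq w}\bigl(1-g(p)\bigr)\Bigl(1-\frac1p\Bigr)^{-k}\geq\prod_{p>t}\Bigl(1-\frac{k^2}{(p-1)^2}\Bigr)=1-o(1).
\]
Now $F_d[\Lambda_w](m,n)$ equals $\prod_{p\leq w}(1-1/p)^{-k}\leq\ell^k$ when $n$ avoids every $\Omega_p$, and vanishes otherwise. Apply Lemma~\ref{le:sieve} with $\kappa=k$, $z=w$ and $w^\theta=R$. By~\eqref{eq:sizes}, $\theta$ tends to infinity with $X$, so
\begin{equation}\label{eq:lower}
\sum_{n\leq N}\Lambda(D^3mn+1)F_d[\Lambda_w](m,n)\geq\frac N2-O\Bigl(\ell^kR\sum_{r\leq R}E(Y,D^3mr)\Bigr).
\end{equation}

We multiply~\eqref{eq:lower} by $\Lambda(Ddm+1)\in[0,\ell]$ and sum over $m\leq M$. For each $r\leq R$ the moduli $D^3mr$ are distinct. They are at most $D^3MR\leq Y^{1/2}/R^3$, because $Y^{1/2}\geq(MN)^{1/2}\gg MR^5$. By Lemma~\ref{le:BV}, the error terms therefore total
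\[
\ll\ell^{k+1}R^2\cdot Y\ell^5R^{-3}\ll MN\,\frac{D^3\ell^{k+6}}{R}=o(MN).
\]
For the main term we use Lemma~\ref{le:BV} with $DdM+1$ in place of $Y$, keeping only the modulus $Dd$. This gives
\[
\sum_{m\leq M}\Lambda(Ddm+1)=\frac{DdM+1}{\varphi(Dd)}+O\bigl(D^2M\ell^5R^{-3}\bigr)\geq\frac M2 .
\]
These estimates are uniform in $d$. Averaging over $d\mid D$, we conclude that $S(\Lambda_w)\geq(1/4-o(1))MN$.
\end{proof}

\end{document}
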